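\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fX}{\mathfrak X}
\newcommand{\bM}{\mathbf M}
\newcommand{\sC}{\mathsf C}
\newcommand{\sH}{\mathsf H}
\newcommand{\sM}{\mathsf M}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\dlog}{d\log}

\begin{document}

\title{Extended variations of mixed Hodge structure\\
and mirror symmetry for mixed Frobenius manifolds}
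\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach a convergent mixed Frobenius manifold to every polarized open
Calabi--Yau manifold with a normal crossing divisor. It is built from
logarithmic polyvector fields, its Frobenius filtration is Deligne's weight
filtration, and no generation condition is required. For a hypersurface in a
torus we identify it, with metrics given by residues, with the big quantum
cohomology of the mirror toric Calabi--Yau orbifold. This proves local mirror
symmetry as an isomorphism of mixed Frobenius manifolds for every lattice
polytope and every regular triangulation.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Mixed Frobenius manifolds and their comparison}

For compact Calabi--Yau manifolds, genus zero mirror symmetry should identify big
quantum cohomology with the Frobenius manifold that Barannikov and Kontsevich
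\cite{BK,Ba} attach to polyvector fields on the mirror. In local mirror symmetry
neither side has a non-degenerate metric. Konishi and Minabe \cite{KM2,KM3}
therefore introduced \emph{mixed Frobenius structures} (MFS). A MFS consists of a
Saito structure (a flat torsion-free connection, a product with flat unit, and an
Euler field $E$), a flat filtration of the tangent bundle by ideals, and flat
invariant metrics $g_k$ on the graded quotients. We use the conventions of
\cite{Sh}, where charge $d$ means $\mathrm{Lie}_Eg_k=(2-d+k)g_k$.

Konishi and Minabe constructed such structures on local quantum cohomology.
Their program leaves two problems.
\begin{description}
\item[Problem 1.] Construct a MFS from the geometry of a local B-model.
\item[Problem 2.] Show that it is isomorphic to the MFS of the local A-model.
\end{description}
Shamoto \cite{Sh} extended the reconstruction theorem of Hertling and Manin
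\cite{HM} and solved Problem 1 under the \emph{$H^2$-generation condition}, which
asks that the Kodaira--Spencer classes generate all of $\Gr_FH$ from the volume
form. Mochizuki \cite{Mo} obtained an isomorphism of mixed TEP-structures for
split bundles over projective toric manifolds. In \cite[\S1.3]{Mo} he asks how to
choose the pairings on the graded pieces and how to obtain an isomorphism of mixed
Frobenius manifolds.

We solve Problem 1 for all open Calabi--Yau manifolds with a divisor, and
Problem 2 for the toric Calabi--Yau orbifolds of all regular triangulations.

\subsection{Construction without a generation condition}

Without generation, the variation of mixed Hodge structure is too small to serve
as initial data. For example, the mirror of $[\C^6/\mu_3]$ has no moduli, yet its
tangent algebra should be $\C[\epsilon]/(\epsilon^3)$ with $\epsilon$ of degree
two.

We construct the missing directions geometrically. Logarithmic polyvector fields
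act on every term of Deligne's mixed Hodge complex, so a Maurer--Cartan element
deforms the Rees lattices of all the mixed Hodge structures in it at once. Mixed
Hodge structures with a deformed Rees lattice form an abelian category
(Lemma \ref{abelian}). This carries the weight filtration and its polarizations
along the deformation.

\subsection{Mixed Frobenius manifolds in local B-models}\label{introB}

Let $Y$ be a connected projective manifold of dimension $n$, let $D=D_0+D_1$ be a
reduced simple normal crossing divisor, and let $\Omega$ be a nowhere vanishing
section of $K_Y(D_1)$. Following \cite{Sh}, we call this an \emph{open
Calabi--Yau manifold with a divisor}, although we do not require $D_0$ to be
smooth. Fix an ample class $\ell$ and put
\[
\Theta=T_Y(-\log D),\quad H^j=H^j(Y\setminus D_1,D_0\setminus D_1),\quad
P=\ker(\ell\colon H^n\to H^{n+2}).
\]
If $Y\setminus D_1$ is affine, then $P=H^n$. Contraction with $\Omega$ identifies
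$\Gr_FH^n$ with the algebra $\bigoplus_pH^p(Y,\wedge^p\Theta)$.

\begin{theorem}\label{A}
Every opposite filtration $U$ on $P$ canonically determines a holomorphic germ of
Saito structure of dimension $\dim P$, with the following properties.
\begin{enumerate}
\item Its tangent algebra at the origin is the subalgebra $\Gr_FP$ of
$\bigoplus_pH^p(Y,\wedge^p\Theta)$.
\item The weight filtration of $P$ induces a flat filtration by ideals.
\item There is a graded polarization $Q$ of $P$, independent of $U$, which makes
this a MFS of charge $2n$ whenever $U$ is $Q$-isotropic.
\item The germ contains the base of the semi-universal deformation of
$(Y,D,\ell)$. Along it, the structure connection is the Rees connection of the
variation of mixed Hodge structure on $P$.
\end{enumerate}
\end{theorem}

Opposite filtrations are recalled in \S\ref{extvar}. Isotropic ones always
exist. Under the $H^2$-generation condition, property 4 and the uniqueness theorem
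of \cite{Sh} show that we recover the MFS constructed there.

Our lattices are a mixed version of Barannikov's semi-infinite variations of Hodge
structure \cite{Ba}, and we use contractions in the manner of Fiorenza and Manetti
\cite{FM}. Unobstructedness theorems for Calabi--Yau pairs are due to
\cite{KKP,Ia,LRW}. Formal logarithmic Frobenius manifolds for degenerate
Calabi--Yau varieties are constructed in \cite{CLM}. What Theorem \ref{A} adds is
control of the weight filtration and the graded polarizations in all extended
directions, together with convergence.

\subsection{The mirror theorem for local A-models}\label{introA}

Let $\Delta\subset\mathbb R^n$ be any $n$-dimensional lattice polytope, $n\ge1$.
Let $\sC\subset\Z^{n+1}$ be the set of lattice points of the cone over
$\{1\}\times\Delta$, and $\sC^\circ$ the set of interior ones. A regular
triangulation of $\Delta$ with lattice vertices defines a semi-projective toric
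Calabi--Yau orbifold $\fX$ of dimension $n+1$. Fix $m\in\sC^\circ$. It defines a
$\C^*$-action on $\fX$ with compact fixed locus, whose equivariant parameter we
call $s$.

We recall a construction of \cite[\S3.1]{KM3}. Let $N$ be a finite free
$\C[s]$-module with a symmetric $\C[s^{\pm1}]$-valued form which is perfect after
inverting $s$. Then $N/sN$ has a filtration with metrics on its graded quotients:
\begin{equation}\label{KM}
\cI_k=\text{image of }\{a\mid s^k(a,N)\subset\C[s]\},\qquad
g_k(a,b)=s^k(a,b)|_{s=0}.
\end{equation}
Apply this to the equivariant Poincar\'e pairing on Chen--Ruan cohomology.
Together with the big quantum product it gives the MFS of the local A-model
\cite[\S5]{KM3}.

On the other side, let $f$ be a $\Delta$-regular Laurent polynomial \cite{Bat} on
$T=(\C^*)^n$, with zero set $V_f$. Theorem \ref{A} applies to $H^n(T,V_f)$. Put
$S_\Delta=\C[\sC]$ and $w=x_0f\in S_\Delta$, and write
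$\theta_i=x_i\partial/\partial x_i$. The Jacobian ring
\[
J_s=S_\Delta[s]/(\theta_iw-sm_i\mid 0\le i\le n)
\]
of $w-s\log x^m$ carries the Grothendieck residue pairing for the logarithmic
volume form, and $J_s/sJ_s=\Gr_FH^n(T,V_f)$. We write $r_k$ for the metrics that
(\ref{KM}) produces from this pairing.

\begin{theorem}\label{B}
Let $f$ be sufficiently near the large radius limit of $\fX$. There are an
opposite filtration on $H^n(T,V_f)$, a point $\tau^0\in H^2_{\rm CR}(\fX)$, and an
isomorphism from the Saito structure of Theorem $\ref{A}$ to the big quantum
cohomology of $\fX$ at $\tau^0$, with the following properties.
\begin{enumerate}
\item It maps the weight filtration $W_{n-1+k}$ onto $\cI_k$.
\item At the origin it maps $r_k$ to $g_k$.
\end{enumerate}
Thus the flat extensions of the $r_k$ make the local B-model a mixed Frobenius
manifold isomorphic to the local A-model.
\end{theorem}

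In particular $\cI_\bullet$ does not depend on $m$. The polytope need not be
reflexive, and $S_\Delta$ need not be generated in degree one. The residue metrics
are in general a different choice from those given by $Q$ in Theorem \ref{A}, and
we make no positivity claim for them.

The Gromov--Witten input is the mirror theorem of Coates, Corti, Iritani and Tseng
\cite{CCIT}, which compares equivariant quantum cohomology with a Landau--Ginzburg
model. We must identify the deformations of that model with the extended
deformations of $(T,V_f)$, and the filtration (\ref{KM}) with Deligne's. That the
latter should come from a nilpotent operator is already the point of view of
\cite{KM1,KM2,Mo}. The filtration by faces of \cite{Bat,St} is not the weight
filtration in general \cite{RW}. We use instead the theorem that Jantzen
filtrations are weight filtrations \cite{BB,Sa}.

\section{Construction theorem for mixed Frobenius manifolds}

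Throughout, $(A,\fm)$ is an Artin local $\C$-algebra with residue field $\C$, and
$V_A=V\otimes A$. Mixed Hodge structures are defined over $\mathbb R$ and denoted
by their complexifications. Commutators are graded. The variable $\lambda$ of
\cite{Sh} is our $-z$.

\subsection{Extended variations and mixed Frobenius manifolds}

\subsubsection{Lattices}

For a finite-dimensional filtered space $(H,F)$ put
$R(H)=\bigoplus_pz^{-p}F^p\subset H[z^{\pm1}]$. Then $R(H)/zR(H)=\Gr_FH$.

\begin{definition}
An {\bf $A$-lattice} is an $A[z]$-submodule $\cL\subset H_A[z^{\pm1}]$ generated
by lifts of a $\C[z]$-basis of $R(H)$. Let $\bM(A)$ be the category of pairs
$(H,\cL)$ with $H$ a mixed Hodge structure. Its morphisms are the morphisms of
mixed Hodge structures which preserve the lattices. The Tate twist of $(H,\cL)$ is
$(H(1),z\cL)$.

If $H$ is pure of weight $k$, a bilinear form $Q$ on $H$ is {\bf compatible} with
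$\cL$ if $Q(a(z),b(-z))\in z^{-k}A[z]$ for $a,b\in\cL$. The object is
{\bf polarized} if a compatible polarization is given.
\end{definition}

Lifts of a basis of $R(H)$ form an $A[z^{\pm1}]$-basis of $H_A[z^{\pm1}]$, so
lattices are free.

\begin{lemma}\label{abelian}
The category $\bM(A)$ is abelian, and the functors $(H,\cL)\mapsto H$ and
$(H,\cL)\mapsto\cL$ are exact. A subquotient of a polarized object is canonically
polarized.
\end{lemma}

\begin{proof}
Let $u\colon(H,\cL)\to(H',\cL')$ be a morphism, of rank $r$ on $H$. It is strict
for $F$, so in suitable bases of the lattices its matrix is $\mathrm{diag}(1_r,0)$
modulo $\fm$. Row and column operations over $A[z]$ bring it to the form
$\mathrm{diag}(1_r,u')$. After inverting $z$ the map is $u\otimes1$, whose minors
of size $r+1$ vanish. Hence $u'=0$. The kernel, image and cokernel of
$\cL\to\cL'$ are therefore lattices for the kernel, image and cokernel of $u$.
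This proves the first assertion.

Let $(H',\cL')$ be a subobject of a polarized object $(H,\cL,Q)$ of weight $k$. The
form $z^kQ(a(z),b(-z))$ is perfect on $R(H')$, hence on $\cL'$. So
$\cL=\cL'\oplus\cL'^\perp$, and the quotient by $H'$ is isomorphic to the
subobject $H'^\perp$.
\end{proof}

The proof shows that the lattice of a subobject $H'$ is $\cL\cap H'_A[z^{\pm1}]$.

\subsubsection{Extended variations}\label{extvar}

Let $H$ be a mixed Hodge structure with $F^0=H$, $F^{n+1}=0$ and $F^n=\C\Omega$.

\begin{definition}\label{defext}
An {\bf extended variation} of $H$ over a germ of a manifold $(M,0)$ is an
$\cO_M[z]$-module $\cL$ with
\[
H\otimes\cO_M[z]\subset\cL\subset z^{-n}H\otimes\cO_M[z],
\]
such that the second inclusion has $\cO_M$-free cokernel, $\cL|_0=R(H)$, and the
following conditions hold.
\begin{enumerate}
\item[$(a)$] $\cL$ is stable under $z^2\partial_z$, and under $z\partial_v$ for
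every vector field $v$ on $M$.
\item[$(b)$] Over every Artin quotient $A$ of $\cO_M$, each $W_kH$ is a subobject
in $\bM(A)$.
\end{enumerate}
It is {\bf miniversal} if, for $\zeta\in\cL$ lifting $z^{-n}\Omega$, the map
$v\mapsto z\partial_v\zeta$ is an isomorphism from $T_0M$ to
$\bigoplus_{p<n}\Gr_F^pH$.
\end{definition}

An increasing filtration $U$ of $H$ is \emph{opposite} if $F^p\oplus U_{p-1}$ is
the whole space on each $\Gr^W_kH$. It is \emph{isotropic} for a graded
polarization $Q$ if $Q_k(U_p,U_{k-p-1})=0$. Deligne's splitting gives the isotropic
opposite filtration $U_p=\bigoplus_{p'\le p}I^{p',q}$.

Given an opposite filtration, we have $H=\bigoplus H_p$ with $H_p=F^p\cap U_p$,
compatibly with $W$. Put $\rho(h)=z^{-p}h$ for $h\in H_p$, and
$\cU=\rho(H)[z^{-1}]$. Then $z^{-1}\cU$ is complementary to $R(H)$. It is therefore
complementary to every $A$-lattice. The same holds for an extended variation,
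where it is a finite-dimensional open condition. So for each $h\in H$ there is a
unique
\begin{equation}\label{natural}
h^\natural\in\cL\quad\text{with}\quad h^\natural\equiv\rho(h)\bmod z^{-1}\cU ,
\end{equation}
and a basis of $H$ gives a basis of $\cL$ in this way.

\begin{proposition}\label{MFS}
A miniversal extended variation and an opposite filtration $U$ determine a Saito
structure on $(\C\times M,0)$, and $W$ induces a flat filtration by ideals. If $Q$
is a graded polarization which is compatible over every Artin quotient, and $U$ is
isotropic, we obtain a MFS of charge $2n$.
\end{proposition}

\begin{proof}
The frame (\ref{natural}) extends $\cL$ to a trivial bundle on
$\mathbb P^1_z\times M$. By $(a)$, the trivial connection on $H$ has Poincar\'e rank
at most one at $z=0$. It is logarithmic at $z=\infty$, since $\cU$ is constant and
stable under $z\partial_z$. The sections $h^\natural$ are flat for the residual
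connection at infinity, and the residue acts on $H_p^\natural$ by $p$.

By $(b)$ and uniqueness, $h^\natural$ takes values in $W_k$ if $h\in W_k$. So $W$
gives a filtration by flat trivial subbundles. For $h,h'\in\Gr^W_kH$, the function
$z^kQ_k(h^\natural(z),h'^\natural(-z))$ is a polynomial in $z$ by compatibility
and a polynomial in $z^{-1}$ by isotropy. It is thus a constant non-degenerate
form. We have obtained a mixed trTLEP-structure in the sense of \cite{Sh}.

Pull it back to $\C\times M$ and twist by $e^{t_0/z}$, where $t_0$ is the
coordinate on $\C$. For $\zeta=\Omega^\natural$, the map
$v\mapsto z\nabla_v\zeta$ is then an isomorphism from the tangent bundle to the
restriction to $z=0$, and $\zeta$ is an eigenvector of the residue with eigenvalue
$n$. By \cite[\S2.1]{Sh}, a trTLE-structure with such a section induces a Saito
structure through this isomorphism. Flat trivial subbundles become flat ideals,
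and a mixed trTLEP-structure induces a MFS of charge $2n$.
\end{proof}

The flat coordinates on $M$ are the components of the map $t$ defined by
\begin{equation}\label{flat}
\Omega^\natural\equiv\rho(\Omega)+z^{-1}\rho(t)\bmod z^{-2}\cU,\qquad
t\colon M\to\textstyle\bigoplus_{p<n}H_p .
\end{equation}

\subsection{Cartan algebras and the construction theorem}

\subsubsection{Statements}

A \emph{strict complex} is a bigraded space $K=\bigoplus K^{j,a}$, zero for
$a\gg0$, with a differential $d=d''+d'$ whose parts have bidegrees $(1,0)$ and
$(1,1)$. We require that $H(K)$ is finite-dimensional and that $H(F^pK)\to H(K)$ is
injective, where $F^pK=\bigoplus_{a\ge p}K^{\bullet,a}$. Put
\[
R(K)=\textstyle\bigoplus_az^{-a}K^{\bullet,a}[z]\subset K[z^{\pm1}].
\]
Then $R(K)/zR(K)=(K,d'')$, and strictness says that $H(R(K))=R(H(K))$.

\begin{definition}
A {\bf Cartan algebra} is a bigraded space $\fp=\bigoplus_{j,\,p\ge0}\fp^j_p$ with
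maps $\delta\colon\fp^j_p\to\fp^{j+1}_p$ and
$\{\,,\}\colon\fp^i_p\otimes\fp^j_q\to\fp^{i+j+1}_{p+q-1}$ which make $\fp[-1]$ a
differential graded Lie algebra, with the usual signs for the shift. An
{\bf action} on $K$ is a linear assignment of operators $\iota_a$ of bidegree
$(j,-p)$ to $a\in\fp^j_p$, such that
\begin{equation}\label{cartan}
[\iota_a,\iota_b]=0,\qquad[d'',\iota_a]=\iota_{\delta a},\qquad
[[d',\iota_a],\iota_b]=\iota_{\{a,b\}} .
\end{equation}
\end{definition}

For $a=\sum a_p$ put $\hat a=\sum z^{p-1}\iota_{a_p}$. The operator $z\hat a$
preserves $R(K)$ and induces $\iota_a$ modulo $z$. Since $d'R(K)\subset zR(K)$,
the operator $[d',\hat a]$ preserves $R(K)$. For
$\gamma\in\fp^0_{\ge1}\otimes\fm$, the identities (\ref{cartan}) give
\begin{equation}\label{conj}
d_\gamma:=e^{-\hat\gamma}de^{\hat\gamma}=d+[d',\hat\gamma]+\hat o,\qquad
o=\delta\gamma+\tfrac12\{\gamma,\gamma\}.
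\end{equation}
We call $\gamma$ a \emph{Maurer--Cartan element} if $o=0$. In that case $d_\gamma$
preserves $R(K)_A$.

\begin{lemma}\label{lattice}
Let $\fp$ act on a strict complex $K$, and let $\gamma$ be a Maurer--Cartan
element over $A$. Every cocycle of $R(K)$ lifts to a $d_\gamma$-cocycle of
$R(K)_A$. The map $\xi\mapsto[e^{\hat\gamma}\xi]$ identifies
$H^j(R(K)_A,d_\gamma)$ with an $A$-lattice $\cL_\gamma H^j(K)$. This lattice
commutes with base change, is functorial in $K$, and depends only on the gauge
class of $\gamma$.
\end{lemma}

\begin{theorem}[Construction theorem]\label{constr}
Suppose in addition that $\Omega\in K^{n,n}$ is a cocycle and that
$a\mapsto\iota_a\Omega$ is a quasi-isomorphism $(\fp,\delta)\to(K,d'')[n]$.
\begin{enumerate}
\item Maurer--Cartan elements are unobstructed. Hence there is a versal one,
$\gamma$, over the formal neighborhood of $0$ in $H^0(\fp_{\ge1})$.
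\item The lattice $\cL_\gamma H^n(K)$ satisfies condition $(a)$ of Definition
$\ref{defext}$. At the origin $z\partial_v$ acts on $\Gr_FH^n(K)$ as $\iota_v$. In
particular the family is miniversal.
\end{enumerate}
\end{theorem}

By Lemma \ref{lattice}, the $A$-points of this formal family are exactly the
lattices of all Maurer--Cartan elements over $A$. So the family involves no choice.

\subsubsection{Proofs}

\begin{proof}[Proof of Lemma $\ref{lattice}$]
Write $R=R(K)$. We use induction on the length of $A$. Let $\fa\ne0$ be an ideal
with $\fm\fa=0$, and let $\xi\in R_A$ be a cocycle modulo $\fa$. Then
$d_\gamma\xi\in R\otimes\fa$, and
\begin{equation}\label{exact}
d_\gamma\xi=e^{\hat\gamma}d_\gamma\xi=d(e^{\hat\gamma}\xi).
\end{equation}
So $d_\gamma\xi$ is $d$-exact in $K[z^{\pm1}]\otimes A$, hence in the direct
summand $K[z^{\pm1}]\otimes\fa$. By strictness it is exact in $R\otimes\fa$.
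Therefore $\xi$ can be corrected to a cocycle.

Lift a basis of $H(R)$ to cocycles. By induction and the exact sequence
$H(R)\otimes\fa\to H(R_A)\to H(R_{A/\fa})$, their classes generate $H(R_A)$. Their
images in $H(K)_A[z^{\pm1}]$ lift a basis of $R(H(K))$, so they are linearly
independent. This proves everything except gauge invariance.

Gauge equivalent elements are joined by a path $\gamma(r)$, polynomial in $r$,
with $\partial_r\gamma=\delta a+\{\gamma,a\}$ for some
$a\in\fp^{-1}_{\ge1}\otimes\fm$. The argument above also works with coefficients
in $\C[r]$. We have $[d_\gamma,\hat a]=[d',\hat a]+\partial_r\hat\gamma$, so for a
cocycle $\xi(r)$
\[
\partial_r(e^{\hat\gamma}\xi)
=e^{\hat\gamma}\bigl(\partial_r\xi-[d',\hat a]\xi\bigr)+d(e^{\hat\gamma}\hat a\xi).
\]
Thus $\partial_r$ preserves the lattice. Choose a splitting of $F$ and use
(\ref{natural}). Then $\partial_rh^\natural$ lies both in the lattice and in
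$z^{-1}\cU$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{constr}$]
Let $\fa$ be as above, and let $\gamma$ be a Maurer--Cartan element modulo $\fa$.
Then $o\in\fp^1_{\ge1}\otimes\fa$ is $\delta$-closed, and its class is the
obstruction. By Lemma \ref{lattice} there is a lift $\xi\in R_A$ of $z^{-n}\Omega$
which is a cocycle modulo $\fa$. By (\ref{conj}), $zd_\gamma\xi$ lies in
$R\otimes\fa$ and reduces to $\iota_o\Omega$ modulo $z$. By (\ref{exact}) and
strictness it is exact in $R\otimes\fa$. Hence $\iota_o\Omega$ is $d''$-exact, and
$o$ is $\delta$-exact. This proves the first assertion.

For the second, note that
$z\partial_v(e^{\hat\gamma}\xi)=e^{\hat\gamma}(z\partial_v\xi+z(\partial_v\hat\gamma)\xi)$.
The operator $z\partial_v\hat\gamma$ preserves $R$, and at the origin it induces
$\iota_v$ modulo $z$. Likewise $z^2\partial_z$ and
$z^2\partial_z\hat\gamma=\sum(p-1)z^p\iota_{\gamma_p}$ preserve $R$.
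\end{proof}

\section{Application to local B-models}

We keep the notation of \S\ref{introB}. We first prove Theorem \ref{A}, and then
describe the construction for hypersurfaces in tori.

\subsection{Polyvector fields and the weight filtration}\label{MHC}

Write $A^{0,q}$ for global Dolbeault forms, and put
\[
\fp^j_p=A^{0,p+j}(\wedge^p\Theta),\qquad
K_0^{j,a}=A^{0,j-a}\bigl(\Omega_Y^a(\log D)(-D_0)\bigr).
\]
Let $d''=\bar\partial$ and $d'=\partial$, and let $\iota$ be contraction. The
identities (\ref{cartan}) are Cartan's formulas, with $\delta=\bar\partial$ and
with the Schouten bracket up to sign. Since $\Omega^n_Y(\log D)(-D_0)=K_Y(D_1)$,
the map $a\mapsto\iota_a\Omega$ is an isomorphism $\fp\to K_0[n]$.

Let $I$ and $J$ denote sets of components of $D_0$ and of $D_1$ respectively, and
let $Y_I$, $Y_J$, $Y_{I,J}$ be the corresponding intersections. Let $K$ be the
total complex of the \v Cech complex with terms
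$A^{0,\bullet}(\Omega^\bullet_{Y_I}(\log D_1))[-|I|]$. We include the \v Cech
differential in $d''$. Let $W_iK$ consist of the forms on $Y_I$ with at most
$i+|I|$ logarithmic factors.

We recall the following facts \cite{De,EV}. The map $K_0\to K$ is a
quasi-isomorphism for $d''$. The complexes $K$, $W_iK$ and $\Gr^W_iK$ underlie
mixed Hodge complexes, so they are strict. We have $H^j(K)=H^j$, and $W_{j+i}H^j$
is the image of $H^j(W_iK)$. Residues give
\begin{equation}\label{gr}
\Gr^W_iK=\bigoplus_{|J|-|I|=i}A^{\bullet,\bullet}(Y_{I,J})[-|I|-|J|](-|J|).
\end{equation}
In particular Theorem \ref{constr} applies to $K_0$.

\begin{lemma}\label{weight}
For every Maurer--Cartan element over $A$, each $W_kH^n$ is a subobject of $H^n$
in $\bM(A)$. The object $\Gr^W_kH^n$ is a subquotient of a sum of Tate twists of
objects $H^j(Y_{I,J})$.
\end{lemma}

\begin{proof}
A section of $\Theta$ is tangent to every stratum, so contraction commutes with
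restriction to strata. It does not increase the number of logarithmic factors.
Contracting it with one such factor gives a holomorphic function, and lowers that
number. Hence $\fp$ acts on $K$ and on $W_iK$, and it acts on (\ref{gr}) through
its restriction to $Y_{I,J}$. By Lemma \ref{lattice}, the maps
$H^n(W_iK)\to H^n$ and the long exact sequences of
$W_{i-1}K\to W_iK\to\Gr^W_iK$ lie in $\bM(A)$. Now apply Lemma \ref{abelian}.
\end{proof}

\subsection{Convergence}

\begin{proposition}\label{conv}
The versal family of lattices in $H^n$ converges to a miniversal extended variation
over $M=(\bigoplus_{p\ge1}H^p(Y,\wedge^p\Theta),0)$.
\end{proposition}

\begin{proof}
Since $p\ge1$, the operator $e^{\hat\gamma}$ is an automorphism of $K_0[z]_A$. Also
$K_0[z]\subset R(K_0)\subset z^{-n}K_0[z]$. So every lattice lies between
$H^n_A[z]$ and $z^{-n}H^n_A[z]$. We obtain a formal map from $M$ to a Grassmannian
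of subspaces of $z^{-n}H^n[z]/H^n[z]$, and it suffices to show that this map
converges.

Choose Hermitian metrics. Let $\Pi$ be the harmonic projection, and
$h=\bar\partial^*G$ with $G$ the Green operator. Kuranishi's versal element solves
$\gamma=\eta(y)-\frac12h\{\gamma,\gamma\}$, where $\eta(y)$ is the harmonic
representative of $y\in M$ (see \cite{GM}). By the implicit function theorem it is
a convergent power series in $y$ with values in a H\"older space $C^{k,\alpha}$.
Its Taylor coefficients are smooth. It solves the Maurer--Cartan equation by
Theorem \ref{constr}.

Identify $R(K_0)$ with $K_0[z]$ by removing the factors $z^{-a}$, and complete in
$z$. Then $d_\gamma=\bar\partial+B$ with $B=z\partial+[\partial,\iota_\gamma]$.
Subtracting $d_\gamma(1+hB)^{-1}h\xi$ from a cocycle $\xi$, we may assume that
$h\xi=0$. Then $\xi=\Pi\xi+h\bar\partial\xi=\Pi\xi-hB\xi$. By Lemma \ref{lattice}
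and Nakayama's lemma, every harmonic form $\eta$ occurs as $\Pi\xi$. Hence the
elements $\xi_\eta=(1+hB)^{-1}\eta$ are cocycles and generate the cohomology.

The operator $B$ has order one and vanishes at $(y,z)=0$, while $h$ gains one
derivative. So $\xi_\eta$ converges in $C^{k,\alpha}$ for small $(y,z)$. Restore
the factors $z^{-a}$ and apply $e^{\hat\gamma}$, which is a polynomial in
$\hat\gamma$. The finitely many coefficients of negative powers of $z$ are
convergent series of closed forms. Their cohomology classes converge too, because
they are determined by integration against closed forms of the dual complex
$\Omega_Y^\bullet(\log D)(-D_1)$. These classes and their multiples by powers of
$z$ span the lattice modulo $H^n[z]$.
\end{proof}

\subsection{Graded polarizations}

\begin{lemma}\label{poincare}
Let $Z=Y_{I,J}$ have dimension $e$. For $a,b\in\cL_\gamma H^\bullet(Z)$ we have
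$\int_Za(z)b(-z)\in z^{-e}A[z]$.
\end{lemma}

\begin{proof}
For $\mu\in A^{0,1}(T_Z)$, the operator $\iota_\mu$ is an even derivation which
kills forms of top degree. So it is skew-adjoint for the wedge pairing. Locally
$\iota_{\gamma_p}$ is a sum of products of $p$ such operators, which commute. Its
adjoint is therefore $(-1)^p\iota_{\gamma_p}$, and the adjoint of $\hat\gamma(z)$
is $-\hat\gamma(-z)$. Hence
\[
\int_Ze^{\hat\gamma(z)}\xi(z)\wedge e^{\hat\gamma(-z)}\xi'(-z)
=\int_Z\xi(z)\wedge\xi'(-z)\in z^{-e}A[z].\qedhere
\]
\end{proof}

To get polarizations we need $\ell$ to be a morphism in $\bM(A)$ up to Tate twist,
that is, $\ell\cL\subset z\cL$. This can fail, but it is enough to test it on the
volume form.

\begin{lemma}\label{lefschetz}
We always have $\ell\,\cL_\gamma H^n\subset\cL_\gamma H^{n+2}$. Suppose that
$\ell\zeta\in z\cL_\gamma H^{n+2}$ for some $\zeta\in\cL_\gamma H^n$ lifting
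$z^{-n}\Omega$. Then $\ell\cL_\gamma\subset z\cL_\gamma$ on $H^\bullet$ and on
every $H^\bullet(Y_{I,J})$.
\end{lemma}

\begin{proof}
Let $\omega$ be a K\"ahler form in the class $\ell$. Contraction with $\omega$
defines $\kappa\colon\fp^j_p\to\fp^{j+2}_{p-1}$ with
$[\omega,\iota_a]=\iota_{\kappa a}$ on all these complexes. Then
\[
e^{-\hat\gamma}\omega e^{\hat\gamma}=\omega+z\,\widehat{\kappa\gamma}.
\]
This operator preserves the Rees complexes, which proves the first assertion.
Modulo $z$ it equals $\iota_{\kappa\gamma}$, and $d_\gamma$ equals
$\bar d=d''+[d',\iota_\gamma]$. Note that $[\bar d,\iota_a]=\iota_{\delta_\gamma a}$,
where $\delta_\gamma=\delta+\{\gamma,\cdot\}$.

Write $\zeta=[e^{\hat\gamma}\xi]$, and let $\bar\xi$ be the reduction of $\xi$
modulo $z$. The map $a\mapsto\iota_a\bar\xi$ is a chain map from
$(\fp_A,\delta_\gamma)$ to $(K_{0,A},\bar d)$. It is bijective, since it is so
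modulo $\fm$. By hypothesis $\iota_{\kappa\gamma}\bar\xi$ is exact. Hence
$\kappa\gamma=\delta_\gamma b$ for some $b$, and
$\iota_{\kappa\gamma}=[\bar d,\iota_b]$ is null-homotopic on each of our
complexes. Since $\cL_\gamma/z\cL_\gamma$ embeds in the cohomology of $\bar d$, the
class $\ell$ acts on it by zero.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{A}$]
Use Deligne's splittings on $H^n$ and $H^{n+2}$, so that $\ell\rho=z\rho\ell$. Let
$t$ be the flat coordinate (\ref{flat}) on $M$. Since $\ell\Omega\in F^{n+1}=0$,
we have
\[
\ell\,\Omega^\natural\equiv\rho(\ell t)\bmod z^{-1}\cU .
\]
Where $\ell t=0$, Lemma \ref{lefschetz} gives
$\ell\Omega^\natural\in\cL\cap z^{-1}\cU=0$. Conversely, if
$\ell\Omega^\natural\in z\cL$, then
$z^{-1}\ell\Omega^\natural\in\cL\cap z^{-1}\cU=0$, so $\ell t=0$. The locus
$M_\ell\subset M$ on which $\ell\cL\subset z\cL$ is therefore the submanifold
$\{t\in P\}$.

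Let $A$ be an Artin quotient of $\cO_{M_\ell}$. By Lemmas \ref{abelian} and
\ref{lefschetz}, the Lefschetz decomposition of $H^j(Y_{I,J})$ holds in $\bM(A)$.
By Lemma \ref{poincare}, the Hodge--Riemann forms $\pm\int\ell^{e-j}ab$ on the
primitive parts are compatible. Thus $H^j(Y_{I,J})$ is polarized. By Lemmas
\ref{weight} and \ref{abelian}, so are $\Gr^W_kH^n$ and its subobject $\Gr^W_kP$.
The resulting form $Q_k$ does not depend on $A$.

Since $P$ is a subobject over every such $A$, the sections $h^\natural$ with
$h\in P$ take values in $P$ along $M_\ell$. They generate a miniversal extended
variation of $P$ over $M_\ell$. Now Proposition \ref{MFS}, applied with any
opposite filtration of $P$, gives the Saito structure and properties 2 and 3.
Property 1 holds because $z\partial_v$ acts as $\iota_v$ at the origin.

On the subspace $H^1(Y,\Theta)\subset M$, Kuranishi's element lies in $\fp_1$. It
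is the Beltrami differential of the semi-universal deformation of $(Y,D)$. Over an
Artin ring it is locally gauge trivial, so $e^{\iota_\gamma}F^pK_0$ is the complex
of sections of a fine resolution of $\Omega^{\ge p}(\log D)(-D_0)$ on the deformed
pair (cf.\ \cite{FM,LRW}). Hence $\cL$ is the Rees lattice of the deformed Hodge
filtration, and likewise for $H^\bullet(Y)$.

Where $\ell$ stays of type $(1,1)$ we thus have $\ell\cL\subset z\cL$. Conversely,
on $M_\ell$ Lemma \ref{lefschetz} gives $\ell=\ell\cdot1\in z\cL H^2(Y)$, that is,
$\ell\in F^1$. So $M_\ell\cap H^1(Y,\Theta)$ is the base of the semi-universal
deformation of $(Y,D,\ell)$. This proves property 4.
\end{proof}

\subsection{Hypersurfaces in tori}\label{tori}

We now use the notation of \S\ref{introA}, and write $|c|=c_0$ for the degree of
$c\in\sC$. Let $Y$ be a smooth projective toric variety whose fan refines the
normal fan of $\Delta$, and $L$ the nef line bundle given by $\Delta$. Let $D_1$ be
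the toric boundary and $D_0$ the closure of $V_f$. Regularity of $f$ says that
$D_0$ is smooth and transverse to all orbits. With
$\Omega=\dlog x_1\wedge\dots\wedge\dlog x_n$ we are in the situation of Theorem
\ref{A}, and $P=H^n(T,V_f)$. Its dimension is the normalized volume of $\Delta$
\cite{Bat}.

Let $p\colon\tilde Z\to Y$ be the total space of $L^{-1}$, with toric boundary
$E$. It is a resolution $\pi\colon\tilde Z\to Z=\mathrm{Spec}\,S_\Delta$. Put
\[
\cK=\bigl(p_*\Omega^\bullet_{\tilde Z}(\log E),\ d_{\rm dR}+dw\wedge\bigr),\qquad
K_w=\Gamma(Y,\cK)=S_\Delta\otimes\wedge^\bullet\C^{n+1}.
\]
Give a $j$-form with coefficient in $L^k$ the bidegree $(j-1,j-k-1)$. Then
$d''=dw\wedge$ and $d'=d_{\rm dR}$, and $\varpi=\Omega\wedge\dlog x_0$ has bidegree
$(n,n)$.

\begin{proposition}\label{LG}
The map $\vartheta(\alpha)=\alpha\wedge\dlog w$ is a filtered quasi-isomorphism
$\Omega_Y^\bullet(\log D)(-D_0)\to\cK[1]$. It identifies $H^n(T,V_f)$ with the top
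cohomology of $K_w$. Let $G=\{k\in\sC\mid1\le|k|\le n\}$. The lattices of
Maurer--Cartan elements of $(Y,D)$ over $A$ are exactly the lattices
\begin{equation}\label{brieskorn}
\sum_{c\in\sC}A[z]\,z^{|c|-n}
\Bigl[\exp\Bigl(\sum_{k\in G}\gamma_kz^{|k|-1}x^k\Bigr)x^c\varpi\Bigr],\qquad
\gamma_k\in\fm .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal E=\bigoplus_{i=0}^n\cO_Y\theta_i$. By regularity the map
$\mathcal E\to L$, $v\mapsto v(w)$, is surjective. Its kernel projects
isomorphically to $\Theta$. Hence we have exact Koszul complexes
\begin{equation}\label{koszul}
0\to\wedge^p\Theta\to\wedge^p\mathcal E\to\wedge^{p-1}\mathcal E\otimes L
\to\dots\to L^p\to0 .
\end{equation}
The Dolbeault forms with values in $\bigoplus\wedge^i\mathcal E\otimes L^k$ form a
Cartan algebra $\fp'$, with $p=i+k$. It acts by contraction on the Dolbeault
complex $K'$ of $\cK$, and $a\mapsto\iota_a\varpi$ is bijective. Its holomorphic
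sections form a Cartan algebra $\fp_w$ acting on $K_w$.

The form $\vartheta(\alpha)$ has no pole along $D_0$, and it is killed by
$dw\wedge$. The map $\vartheta$ commutes with $\partial$ and $\bar\partial$. It
also commutes with contraction by $\Theta$, because $\Theta$ kills $w$. Finally
$\vartheta(\Omega)=\varpi$. So we have morphisms of Cartan algebras with actions
\[
(\fp,K_0)\longrightarrow(\fp',K')\longleftarrow(\fp_w,K_w).
\]
The first is a quasi-isomorphism for $\delta$ and $d''$ by (\ref{koszul}), already
on the level of sheaves. The second is one because $H^{>0}(Y,L^k)=0$ for $k\ge0$.
Thus all three complexes are strict, the three algebras have the same gauge classes
of Maurer--Cartan elements \cite{GM}, and corresponding elements have the same
lattice.

We have $\fp_w^0=S_\Delta$ and $\fp_w^1=0$, so the Maurer--Cartan equation of
$\fp_w$ is empty. The ring $H^0(\fp_w)=S_\Delta/(\theta_iw)=\Gr_FH^n(T,V_f)$
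vanishes in degrees above $n$. Hence $\sum_{k\in G}\gamma_kx^k$ is a versal
family, and its lattice is (\ref{brieskorn}).
\end{proof}

\section{Application to local A-models}

\subsection{The weight filtration as a non-equivariant limit}

Twist the differential of $K_w$ by $-s\,\dlog x^m$. Its top cohomology becomes
\[
\Lambda=S_\Delta[[s]]\Big/\sum_i(\theta_i+\theta_iw-sm_i)S_\Delta[[s]] .
\]
The $\theta_iw$ form a regular sequence in the Cohen--Macaulay ring $S_\Delta$
\cite{Bat}. So $K_w$ has cohomology only in the top degree, $\Lambda$ is free over
$\C[[s]]$, and $\Lambda/s\Lambda=H^n(T,V_f)$. Let $\Lambda^\circ\subset\Lambda$ be
the submodule generated by the $x^c$ with $c\in\sC^\circ$.

\begin{proposition}\label{jantzen}
$W_{n-1+k}H^n(T,V_f)$ is the image of $\{a\in\Lambda\mid s^ka\in\Lambda^\circ\}$.
\end{proposition}

\begin{proof}
Both sides vanish for $k<0$, so let $k\ge0$. Let $W_k\cK$ be the subcomplex of
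forms with at most $k$ logarithmic factors along $E$.

\begin{claim}\label{claim1}
$W_{n-1+k}H^n(T,V_f)$ is the image of $\mathbb H^{n+1}(Y,W_k\cK)$.
\end{claim}

\begin{proof}[Proof of Claim $\ref{claim1}$]
The terms of $W_k\cK$ are direct sums of coherent sheaves on $Y$, so by GAGA we may
work in the analytic topology of $Y$. The components of $E$ are the zero section
and the preimages of the components of $D_1$. Hence
\[
\Gr^W_k\cK=\bigoplus_{|J|=k-1}\Omega^\bullet_{Y_J}[-k]\ \oplus
\bigoplus_{|J|=k}\bigl(p_*\Omega^\bullet_{p^{-1}Y_J},\,d_{\rm dR}+dw\wedge\bigr)[-k].
\]
Locally $w=uy$, where $u$ is a fiber coordinate and $y$ is an equation of $D_0$.
The operator $\partial_u+y$ is injective on $\cO_{Y_J}[u]$, and its cokernel is the
$\mathcal D$-module $\cO_{Y_J}[y^{-1}]/\cO_{Y_J}$. So the twisted complex in the
second sum is quasi-isomorphic to $\C_{D_0\cap Y_J}[-2]$.

It follows that $\Gr^W_k\cK[n+1]$ is the sum of the constant perverse sheaves on
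the $Y_J$ with $|J|=k-1$ and on the $D_0\cap Y_J$ with $|J|=k$. By (\ref{gr}), the
same is true of the sheaf version of $\Gr^W_{k-1}K[n]$. Through $\vartheta$ we
therefore get two filtrations of one perverse sheaf by perverse subsheaves, with
the same graded pieces. Every simple constituent occurs only once, so a subobject
is determined by its constituents. The two filtrations coincide.
\end{proof}

For a holonomic $\mathcal D$-module $\mathcal M$ on $Z$, let $\Tw^i(\mathcal M)$ be
the algebraic de Rham cohomology of $\mathcal M\otimes e^w$, in the perverse
normalization. Let $\mathcal C$ be the category of modules whose simple
constituents are intersection modules $\mathrm{IC}(\bar O)$ of orbit closures with
trivial coefficients. Stabilizers in $Z$ are connected, so $\mathcal C$ contains
all torus-equivariant modules.

\begin{claim}\label{claim2}
On $\mathcal C$ we have $\Tw^i=0$ for $i\ne0$. Hence $\Tw=\Tw^0$ is exact.
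\end{claim}

\begin{proof}[Proof of Claim $\ref{claim2}$]
Let $j_O$ be the inclusion of an orbit. Take a toric resolution of $\bar O$, with
boundary $E'$. Then $\Tw^\bullet(j_{O*}\cO)$ and $\Tw^\bullet(j_{O!}\cO)$ are
computed by the twisted complexes $\Omega^\bullet(\log E')$ and
$\Omega^\bullet(\log E')(-E')$. Their terms have no higher cohomology. After
taking the graded for the degree, their global sections are the Koszul complexes of
the logarithmic derivatives of $w|_{\bar O}$ on $\C[\bar O]$ and on its interior
ideal. Both modules are Cohen--Macaulay, and the derivatives form a system of
parameters by regularity. So the claim holds for $j_{O*}\cO$ and $j_{O!}\cO$.

Now $\mathrm{IC}(\bar O)$ is a submodule of $j_{O*}\cO$ and a quotient of
$j_{O!}\cO$. The cokernel and the kernel are supported on smaller orbits. By
induction on $\dim O$, the first fact gives $\Tw^i(\mathrm{IC}(\bar O))=0$ for
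$i<0$, and the second gives it for $i>0$.
\end{proof}

Let $j$ and $\tilde j$ be the inclusions of the open torus in $Z$ and $\tilde Z$.
By \cite[Theorem 2.14]{Sa}, $W_{n+1+k}\,j_*\cO$ is the image of
$\mathcal H^0\pi_*W_{n+1+k}\,\tilde j_*\cO$. The twisted de Rham complex of
$W_{n+1+k}\,\tilde j_*\cO$ is computed by $W_k\cK$. So the two claims give
\begin{equation}\label{TwW}
W_{n-1+k}H^n(T,V_f)=\Tw(W_{n+1+k}\,j_*\cO).
\end{equation}

Since $m$ is interior, the zero set of $x^m$ in $Z$ is the complement of the torus.
For $N\gg0$ put $\mathcal M_!=j_!(x^{-sm}\cO[s]/s^N)$ and
$\mathcal M_*=j_*(x^{-sm}\cO[s]/s^N)$. We use the description of the weight
filtration as a Jantzen filtration (\cite[\S\S4--5]{BB}, and \cite[\S2]{Sa} for
Hodge modules). The cokernel $\psi$ of $\mathcal M_!\to\mathcal M_*$ is the module
of unipotent nearby cycles, and $W_{n+1+k}\,j_*\cO$ is the image in
$\mathcal M_*/s\mathcal M_*=j_*\cO$ of the preimage of $\ker(s^k|\psi)$.

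All these modules lie in $\mathcal C$. The logarithmic complexes in the proof of
Claim \ref{claim2} show that $\Tw(\mathcal M_*)=\Lambda/s^N\Lambda$, and that
$\Tw(\mathcal M_!)$ maps onto the image of $\Lambda^\circ$. Apply the exact functor
$\Tw$ and use (\ref{TwW}).
\end{proof}

\subsection{Quantum D-modules of toric Calabi--Yau orbifolds}

Put $\sH=H^*_{\rm CR}(\fX)$ and $\sH_s=H^*_{{\rm CR},\C^*}(\fX)$, and let $\deg$ be
the complex degree. The dimension of $\sH$ is the normalized volume of $\Delta$.
For a vertex $k$ of the triangulation let $u_k$ be the equivariant divisor class,
and put $u_k=0$ for the other $k\in G$. Then $\sum_kk_iu_k=sm_i$ for all $i$.

Write $c\in\sC$ as $\sum\Psi_k(c)k$, using the vertices of the smallest cone that
contains it. Put $\phi_c=\prod u_k^{\lfloor\Psi_k(c)\rfloor}\mathbf 1_v$, where
$\mathbf 1_v$ is the unit of the twisted sector $v=\sum\langle\Psi_k(c)\rangle k$
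and $\langle\cdot\rangle$ is the fractional part. The $\phi_c$ span $\sH_s$. Those
with $c\in\sC^\circ$ span the compactly supported cohomology $\sH_s^\circ$, which
is the dual lattice of $\sH_s$ by Poincar\'e duality (\cite{BBFK}, applied to each
sector). So
\begin{equation}\label{Ik}
\cI_k=\text{image of }\{a\in\sH_s\mid s^ka\in\sH_s^\circ\}.
\end{equation}

For the potential $\sum_{k\in G}a_kx^k$ and $c\in\sC$, consider the series of
\cite{BH,CCIT}:
\[
I_c(a,z)=\sum_l\prod_{k\in G}\left(a_k^{l_k+u_k/z}\,
\frac{\prod_{j\le0,\ j-l_k\in\Z}(u_k+jz)}{\prod_{j\le l_k,\ j-l_k\in\Z}(u_k+jz)}
\right)\mathbf 1_{\sum\langle-l_k\rangle k}.
\]
The sum is over $l\in\mathbb Q^G$ with $\sum l_kk=-c$ such that
$\{k\mid l_k\notin\Z_{\ge0}\}$ is the vertex set of a simplex of the triangulation,
possibly empty. Termwise one checks that
\begin{gather}
z\partial_{a_k}I_c=I_{c+k},\qquad
\sum_kk_ia_kI_{c+k}=(sm_i-zc_i)I_c,\label{gkz}\\
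I_c(a,z)=z^{|c|-\deg}I_c\bigl((z^{|k|-1}a_k)_k,1\bigr).\label{hom}
\end{gather}

We regard the $a_k$ with $|k|\ge2$ as formal variables. In the other variables the
$I_c$ are $\Gamma$-series, which converge near the large radius limit in each
cohomological degree \cite{BH}. This limit is approached when
$|a_k|\sim\varepsilon^{h(k)}$ and $\varepsilon\to0$, for a generic height function
$h$ inducing the triangulation. There the leading term is $l=-\Psi(c)$. After
removing the factor $\prod a_k^{-\Psi_k(c)+u_k/z}$, it is $\phi_c$ plus multiples
of classes $\phi_{c'}$ of lower degree, with $c'$ in the relative interior of the
same cone as $c$.

Let $\sM(\tau,z)=\mathrm{id}+O(z^{-1})$ be the fundamental solution, which
satisfies $z\partial_\phi\sM=\sM\circ(\phi\star_\tau)$. We set the Novikov
variables to $1$ by the divisor equation. We use the following result.

\begin{theorem}[{\cite[Theorems 1.1--1.3 and \S4]{CCIT}}]\label{ccit}
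There are a mirror map $\tau(a)$ and elements $\Xi_c(a,z)\in\sH_s[z]$ which
generate $\sH_s[z]$, such that $I_c=\sM(\tau(a),z)\Xi_c$. They are homogeneous when
$a_k$ has degree $1-|k|$. The map $x^c\mapsto\Xi_c|_{z=0}$ identifies the Jacobian
ring with $\sH_s$, and the residue pairing with the Poincar\'e pairing. The mirror
map and the big equivariant quantum product converge near the large radius limit.
\end{theorem}

It follows that $\sM$ and $\Xi_c$ converge in the same sense as $I_c$. These
identities may therefore be evaluated at the coefficient vector $a^0$ of $w$, and
at its infinitesimal deformations.

\subsection{Comparison of the two mixed Frobenius manifolds}

\begin{lemma}\label{Phi}
For $f$ near the large radius limit, $x^c\varpi\mapsto I_c(a^0,1)|_{s=0}$ defines
an isomorphism $\Phi\colon H^n(T,V_f)\to\sH$, and $\Phi(W_{n-1+k})=\cI_k$.
\end{lemma}

\begin{proof}
By (\ref{gkz}), $x^c\mapsto I_c(a^0,1)$ defines a $\C[[s]]$-linear map $\Phi_s$
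from $\Lambda$ to the $s$-adic completion $\hat\sH_s$. Finitely many of the leading
terms generate $\hat\sH_s$. By continuity and Nakayama's lemma, $\Phi_s$ is
surjective near the limit. Both modules are free of the same rank, so $\Phi_s$ is
an isomorphism.

Let $c\in\sC^\circ$, and let $\nu$ be the inner normal of a facet of the cone. For
every term of $I_c$ we have $\sum l_k\nu(k)=-\nu(c)<0$. So $l_k<0$ for some $k$
outside the facet. The simplex $\{k\mid l_k\notin\Z_{\ge0}\}$ is therefore not
contained in the boundary of $\Delta$. Each of its vertices either contributes a
factor $u_k$, if $l_k\in\Z$, or occurs in the twisted sector of the term. Hence
$I_c\in\hat\sH_s^\circ$. The leading terms of these $I_c$ generate
$\hat\sH_s^\circ$, so $\Phi_s(\Lambda^\circ)=\hat\sH_s^\circ$ near the limit. Now
compare Proposition \ref{jantzen} with (\ref{Ik}).
\end{proof}

\begin{proof}[Proof of Theorem $\ref{B}$]
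Set $s=0$. By homogeneity $\tau(a)$ has no component of degree zero, and
$\tau^0=\tau(a^0)$ lies in $H^2_{\rm CR}(\fX)$. For $\tau$ of positive degree near
$\tau^0$, put
\[
\cL^{\fX}_\tau=z^{\deg-n}\,\sM(\tau,z)\,\sH[z].
\]
Apply $\Phi$ to the generator of (\ref{brieskorn}) indexed by $c$. By Taylor's
formula, (\ref{gkz}) and (\ref{hom}), the result is
\[
z^{|c|-n}I_c\bigl((a^0_k+z^{|k|-1}\gamma_k)_k,1\bigr)
=z^{\deg-n}I_c(a^0+\gamma,z).
\]
By Theorem \ref{ccit}, $\Phi$ thus maps (\ref{brieskorn}) onto
$\cL^{\fX}_{\tau(a^0+\gamma)}$. By Proposition \ref{LG} there is a formal map
$y\mapsto\tau(y)$ on the base $M$ of the B-model with
\begin{equation}\label{same}
\Phi\cL_y=\cL^{\fX}_{\tau(y)} .
\end{equation}

Define $U$ by $\Phi U_p=\sH^{\deg\ge n-p}$. At the origin (\ref{same}) gives
$\Phi F^p=\sM(\tau^0,1)\sH^{\deg\le n-p}$. The operator $\sM(\tau^0,1)$ is the
identity plus terms raising the degree. It preserves the graded subspaces $\cI_k$,
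because equivariantly $\sM$ preserves both $\hat\sH_s$ and its dual lattice. By
Lemma \ref{Phi}, $U$ is therefore an opposite filtration.

We have $\Phi\cU=z^{\deg-n}\sH[z^{-1}]$ and $\sM=\mathrm{id}+O(z^{-1})$. So $\Phi$
maps the sections (\ref{natural}) to the sections $z^{\deg-n}\sM(\tau(y),z)\phi$
with $\phi\in\sH$. Only $l=0$ contributes to the degree zero part of $I_0$, so
$\Xi_0(a^0,z)=1$. Hence $\Omega^\natural$ corresponds to $\phi=1$.

Now $\sM1=1+\tau/z+O(z^{-2})$. Comparing with (\ref{flat}), we see that $\tau(y)$
is an invertible affine function of the flat coordinate $t(y)$. In particular
$y\mapsto\tau(y)$ is a holomorphic isomorphism of germs. In the frame
$z^{\deg-n}\sM\phi$ the operator $z\partial_{\phi'}$ is $\phi'\star_\tau$, and the
residue at infinity is $n-\deg$. After adding the unit direction, the Saito
structure of Proposition \ref{MFS} is thus that of big quantum cohomology. It takes
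$W_{n-1+k}$ to $\cI_k$ by Lemma \ref{Phi}.

Finally, the differential of this isomorphism at the origin is the map
$J_s/sJ_s\to\sH$, $x^c\mapsto\Xi_c|_{z=s=0}$. By Theorem \ref{ccit} it is the
reduction of an isometry $J_s\to\sH_s$. The construction (\ref{KM}) is natural for
isometries, so the differential takes $r_k$ to $g_k$.
\end{proof}

\begin{thebibliography}{BBFK}
\bibitem[Ba]{Ba} S. Barannikov, \emph{Quantum periods I. Semi-infinite variations of Hodge structures}, IMRN (2001), arXiv:math/0006193.
\bibitem[BK]{BK} S. Barannikov, M. Kontsevich, \emph{Frobenius manifolds and formality of Lie algebras of polyvector fields}, IMRN (1998), 201--215.
\bibitem[BBFK]{BBFK} G. Barthel, J.-P. Brasselet, K.-H. Fieseler, L. Kaup, \emph{Combinatorial intersection cohomology for fans}, Tohoku Math. J. 54 (2002).
\bibitem[Bat]{Bat} V. Batyrev, \emph{Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori}, Duke Math. J. 69 (1993).
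\bibitem[BB]{BB} A. Beilinson, J. Bernstein, \emph{A proof of Jantzen conjectures}, Adv. Soviet Math. 16 (1993).
\bibitem[BH]{BH} L. Borisov, R. P. Horja, \emph{On the better behaved version of the GKZ hypergeometric system}, Math. Ann. 357 (2013).
\bibitem[CLM]{CLM} K. Chan, N. C. Leung, Z. N. Ma, \emph{Geometry of the Maurer--Cartan equation near degenerate Calabi--Yau varieties}, arXiv:1902.11174.
\bibitem[CCIT]{CCIT} T. Coates, A. Corti, H. Iritani, H.-H. Tseng, \emph{Hodge-theoretic mirror symmetry for toric stacks}, J. Differential Geom. 114 (2020), arXiv:1606.07254.
\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES 40 (1971), 44 (1974).
\bibitem[EV]{EV} H. Esnault, E. Viehweg, \emph{Lectures on vanishing theorems}, Birkh\"auser, 1992.
\bibitem[FM]{FM} D. Fiorenza, M. Manetti, \emph{A period map for generalized deformations}, J. Noncommut. Geom. 3 (2009).
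\bibitem[GM]{GM} W. Goldman, J. Millson, \emph{The homotopy invariance of the Kuranishi space}, Illinois J. Math. 34 (1990).
\bibitem[HM]{HM} C. Hertling, Yu. Manin, \emph{Unfoldings of meromorphic connections and a construction of Frobenius manifolds}, arXiv:math/0207089.
\bibitem[Ia]{Ia} D. Iacono, \emph{Deformations and obstructions of pairs $(X,D)$}, IMRN (2015).
\bibitem[KKP]{KKP} L. Katzarkov, M. Kontsevich, T. Pantev, \emph{Hodge theoretic aspects of mirror symmetry}, Proc. Sympos. Pure Math. 78 (2008).
\bibitem[KM1]{KM1} Y. Konishi, S. Minabe, \emph{Local B-model and mixed Hodge structure}, Adv. Theor. Math. Phys. 14 (2010).
\bibitem[KM2]{KM2} Y. Konishi, S. Minabe, \emph{Mixed Frobenius structure and the local A-model}, Kyoto J. Math. 60 (2020), 997--1032.
\bibitem[KM3]{KM3} Y. Konishi, S. Minabe, \emph{Mixed Frobenius structure and local quantum cohomology}, Publ. RIMS 52 (2016), 43--62.
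\bibitem[LRW]{LRW} K. Liu, S. Rao, X. Wan, \emph{Geometry of logarithmic forms and deformations of complex structures}, arXiv:1708.00097.
\bibitem[Mo]{Mo} T. Mochizuki, \emph{Twistor property of GKZ-hypergeometric systems}, arXiv:1501.04146.
\bibitem[RW]{RW} T. Reichelt, U. Walther, \emph{Weight filtrations on GKZ-systems}, arXiv:1809.04247.
\bibitem[Sa]{Sa} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).
\bibitem[Sh]{Sh} Y. Shamoto, \emph{Mixed trTLEP-structures and mixed Frobenius structures}, arXiv:1512.08885.
\bibitem[St]{St} J. Stienstra, \emph{Resonant hypergeometric systems and mirror symmetry}, in Integrable systems and algebraic geometry, World Scientific, 1998.
\end{thebibliography}

\end{document}
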